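\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}
\title[Global well-posedness for the derivative NLS]{A short proof of
global well-posedness for the derivative Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colliander, Keel, Staffilani,
Takaoka and Tao that the derivative nonlinear Schr\"odinger equation on
the line is globally well-posed in $H^s$, $s>2/3$, for data of mass less
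than $2\pi$. Their smoothing operator is replaced by the solution of a
scalar Riccati equation. The associated energy is exactly conserved, and
its coercivity follows by completing a square. No spacetime estimates
are needed beyond the local theory. The proof covers all $s\geq 1/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the derivative nonlinear
Schr\"odinger equation
\begin{equation}\label{ivp}
\left\{\begin{array}{l}
i\partial_t u+\partial_x^2u=i\lambda\partial_x(|u|^2u),\\
u(0,x)=u_0(x),\hspace{1.5cm} x\in\R,\ t\in\R,
\end{array}\right.
\end{equation}
with $\lambda\in\R$, which arises in the study of Alfv\'en waves. We
work under the mass condition
\begin{equation}\label{small}
|\lambda|\,\|u_0\|_{L^2}^2<2\pi,
\end{equation}
which makes the usual energy coercive.

Global solutions in $H^1$ under \eqref{small} go back to Hayashi and
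Ozawa \cite{ho,ozawa}. Takaoka proved local well-posedness in $H^s$ for
$s\geq1/2$ \cite{tak-local}, and global well-posedness under
\eqref{small} for $s>32/33$ \cite{tak-global}. Using the I-method,
Colliander, Keel, Staffilani, Takaoka and Tao lowered this to $s>2/3$
\cite{ckstt1} and then to $s>1/2$ \cite{ckstt2}. Miao, Wu and Xu
\cite{mwx} reached $s=1/2$, and Guo and Wu \cite{gw} did so with $4\pi$
in place of $2\pi$. These proofs control the increment of an almost
conserved energy by multilinear spacetime estimates.

Later work uses complete integrability. From the perturbation
determinant, Klaus and Schippa \cite{ks} obtained a priori bounds for
$0<s<1/2$ and small mass. Killip, Ntekoume and Vi\c{s}an \cite{knv}
obtained bounds for $0<s<1/2$ and $s=1$ below mass $4\pi$, by first
proving that orbits are equicontinuous. Bahouri and Perelman \cite{bp}
removed the mass restriction in $H^{1/2}$. Uniform bounds for large data
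and other $s$ are in \cite{hkv,blp}, and global well-posedness is now
known in $L^2$ \cite{hknv}. These arguments rest on estimates for
operator determinants, together with Littlewood--Paley theory and, for
large data, profile decompositions or B\"acklund transformations.

Our purpose is to give an elementary proof of the following statement,
which contains the main theorem of \cite{ckstt1}.

\begin{theorem}\label{main}
Let $s\geq1/2$. For data satisfying \eqref{small}, the problem
\eqref{ivp} is globally well-posed in $H^s$. If moreover $s\leq1$, then
$$\sup_{t\in\R}\|u(t)\|_{H^s}\leq C\|u_0\|_{H^s},$$
where $C$ depends only on $|\lambda|\,\|u_0\|_{L^2}^2$.
\end{theorem}

Here is the idea, for $\lambda=1$. As in the I-method, we measure $u$ by
the energy of a smoother function. Instead of applying a Fourier
multiplier to $u$, we take the small solution $z$ of
$$z_x+z=u+\tfrac i2\bar uz^2.$$
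A short calculation shows that $\int\bar u(u-z)\,dx$ is constant in
time. On the other hand,
\begin{equation}\label{idea}
\Re\int\bar u(u-z)\,dx
=\big\|u-z-\tfrac i4|z|^2z\big\|_{L^2}^2-\tfrac1{16}\|z\|_{L^6}^6 .
\end{equation}
Under \eqref{small}, the sharp Gagliardo--Nirenberg inequality shows that
the right-hand side is comparable to
$\int\frac{\xi^2}{1+\xi^2}|\hat u|^2\,d\xi$ whenever the latter is small.
We apply this to every rescaling of $u$ and integrate over the scale. The
only results quoted in the proof are the local theory and the
Gagliardo--Nirenberg inequality, both of which are also quoted in
\cite{ckstt1}.

Several ideas are borrowed. The equation for $z$ is the Riccati form of
the spectral problem of Kaup and Newell \cite{kn}, and our formula for
$z_t$ is the other half of their Lax pair. This way of producing
conservation laws goes back to Miura, Gardner and Kruskal \cite{mgk}, and
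Buckmaster and Koch \cite{bk} inverted the Miura map to bound rough
solutions of KdV. Up to normalization, $\int\bar uz$ is the logarithm of
the perturbation determinant, so its conservation is known (see
\cite{ks,tx}); we prove it directly and do not use this identification.
The quadratic form above appears in \cite{knv}, and Sobolev norms are
recovered by integrating in the spectral parameter in \cite{kvz,kt}. Our
use of the sharp inequality follows \cite{ho}. What we add is the
identity \eqref{idea}, which lets the classical $H^1$ argument run at the
level of $L^2$, with no series to expand or estimate.

A closing remark shows how the same proof reaches mass $4\pi$.

\section{Notation}

The case $\lambda=0$ is linear. Otherwise we replace $u$ by
$|\lambda|^{1/2}u(t,\pm x)$ and assume $\lambda=1$, so that
\begin{equation}\label{dnls}
u_t=iu_{xx}+(|u|^2u)_x .
\end{equation}
The constants implicit in $\lesssim$ and $O(\cdot)$ are absolute. We
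write $\|f\|_p$ for the norm of $L^p(\R)$ and $\hat f$ for the unitary
Fourier transform, and we set
$$\|f\|_{H^s}=\|(1+\xi^2)^{s/2}\hat f\|_2,\qquad
\|f\|_{\dot H^s}=\||\xi|^s\hat f\|_2 .$$

The operator $R:=(1+\partial_x)^{-1}$ is an isometry from $L^2$ onto
$H^1$. For $N>0$ we define the norms
$$K_N(f):=\Big(\int\frac{\xi^2}{N^2+\xi^2}|\hat f(\xi)|^2\,d\xi\Big)^{1/2},
\qquad K:=K_1 .$$
By Plancherel's theorem,
\begin{equation}\label{K}
K(f)=\|\partial_xRf\|_2=\|f-Rf\|_2\leq\min(\|f\|_2,\|f_x\|_2).
\end{equation}
The inequality $\|v\|_\infty^2\leq\|v\|_2\|v_x\|_2$ therefore gives
\begin{equation}\label{sup}
\|Rf\|_\infty^2\leq\|f\|_2K(f)\leq\|f\|_2^2 .
\end{equation}
We also need the sharp Gagliardo--Nirenberg inequality \cite{w}
\begin{equation}\label{gn}
\|v\|_6^3\leq\frac2\pi\|v\|_2^2\,\|v_x\|_2,\qquad v\in H^1(\R).
\end{equation}

\section{The local theory and the a priori estimate}

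We quote the local theory in the following form; see \cite{tak-local},
and also \cite{ho,ozawa,tak-global}.

\begin{theorem}\label{local}
Let $s\geq1/2$ and $u_0\in H^s$. Then \eqref{dnls} has a solution
$u\in C(J;H^s)$ with $u(0)=u_0$ on a maximal open interval $J\ni0$,
unique in the class of \cite{tak-local}.\footnote{That is, among
solutions whose gauge transform $e^{-i\int_{-\infty}^x|u|^2}u$ lies
locally in time in a Bourgain space $X^{s,b}$, $b>1/2$. These spaces play
no further role here.} If $u_{0,n}\to u_0$ in $H^s$ and $J'\subset J$ is
a compact interval, then the corresponding solutions exist on $J'$ for
large $n$ and converge to $u$ in $C(J';H^s)$. If $u$ is bounded in
$H^{\min(s,1)}$ on $J$, then $J=\R$.
\end{theorem}

For $s\leq1$ the last assertion is the usual blow-up alternative, and for
$s>1$ it is persistence of regularity.

By an \emph{$H^2$ solution} we mean a solution $u\in C(J;H^2)$ of
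\eqref{dnls} on an interval $J\ni0$. Such a solution lies in $C^1(J;L^2)$
and conserves mass, since
$$\partial_t\|u\|_2^2=-2\Re\int\bar u_x\,(iu_x+|u|^2u)\,dx
=-\tfrac12\int(|u|^4)_x\,dx=0 .$$
Theorem \ref{main} reduces to the following estimate.

\begin{proposition}\label{global}
Let $u$ be an $H^2$ solution on $J$ with $\|u_0\|_2^2<2\pi$. Then
$$\|u(t)\|_{\dot H^\sigma}\leq C\|u_0\|_{\dot H^\sigma}
\qquad\text{for all }t\in J,\ 0<\sigma\leq1,$$
where $C$ depends only on $\|u_0\|_2$.
\end{proposition}

Indeed, let $u_0\in H^s$ satisfy \eqref{small}, and approximate it in
$H^s$ by Schwartz functions with the same $L^2$ norm. Their $H^{s+2}$
solutions are global, by Theorem \ref{local} and the case $\sigma=1$ of
the Proposition. Now apply the Proposition to these solutions with
$\sigma=\min(s,1)$, use conservation of mass, and pass to the limit. We
obtain $\|u(t)\|_{H^\sigma}\leq C'\|u_0\|_{H^\sigma}$ on the maximal
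interval of $u$, with $C'$ depending only on $\|u_0\|_2$. That interval
is therefore $\R$, and Theorem \ref{main} follows.

\section{The Riccati transformation and the conserved energy}

We first construct the smoothing map, on the open set
$$\U:=\{f\in L^2:\ \|f\|_2<4,\ K(f)<2^{-10}\}.$$

\begin{lemma}\label{riccati}
For each $f\in\U$ there is a unique $z=z[f]\in H^1$ with
$\|z\|_\infty\leq1/8$ and
\begin{equation}\label{ric}
z_x+z=f+\tfrac i2\bar fz^2 .
\end{equation}
The map $f\mapsto z[f]$ is $C^1$ (over the reals) from $\U$ to $H^1$, and
\begin{equation}\label{z-est}
\|z\|_\infty^2+\|z_x\|_2+\|f-z\|_2\lesssim K(f).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{ric} as $z=\Phi(f,z):=Rf+\frac i2R(\bar fz^2)$. The map
$\Phi$ is a continuous real polynomial from $L^2\times L^\infty$ to
$H^1\subset L^\infty$. Its derivative in $z$ is
$\phi\mapsto iR(\bar fz\phi)$, and by \eqref{sup}
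\begin{equation}\label{contract}
\|R(\bar fz\phi)\|_\infty\leq\tfrac12\|\phi\|_\infty
\qquad\text{if }\|z\|_\infty\leq1/8 .
\end{equation}
Also $\|\Phi(f,0)\|_\infty\leq2K(f)^{1/2}<1/16$, again by \eqref{sup}.
Thus $\Phi(f,\cdot)$ is a contraction of the ball $\|z\|_\infty\leq1/8$
into itself, and its fixed point obeys
$\|z\|_\infty\leq4K(f)^{1/2}<1/8$. By \eqref{contract} and the implicit
function theorem, $z$ is a $C^1$ function of $f$ with values in
$L^\infty$, and hence in $H^1$ because $z=\Phi(f,z)$. Finally
$$\|z-Rf\|_{H^1}=\tfrac12\|\bar fz^2\|_2\lesssim K(f),$$
which together with \eqref{K} gives \eqref{z-est}.
\end{proof}

\begin{definition}
The \emph{energy} of $f\in\U$ is
$$E(f):=\Re\int\bar f\,(f-z[f])\,dx .$$
\end{definition}

\begin{lemma}\label{conservation}
Let $u$ be an $H^2$ solution with values in $\U$. Then
$\int\bar u\,z[u]\,dx$ is constant in time, and hence so is $E(u(t))$.
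\end{lemma}

\begin{proof}
Put
$$a:=i-|u|^2,\qquad b:=iu_x-au,\qquad c:=-i\bar u_x-a\bar u .$$
From these definitions and \eqref{dnls} we have
\begin{equation}\label{lax}
u_t=b_x+b+au,\qquad \bar u_t=c_x-c-a\bar u,\qquad
\bar ub-uc=i(|u|^2)_x=-ia_x .
\end{equation}
By Lemma \ref{riccati}, $z:=z[u]$ is $C^1$ in time with values in $H^1$.
We claim that $z_t$ equals the $H^1$ function
$$Q:=b+az+\tfrac i2cz^2 .$$
Let $L:=\partial_x+1-i\bar uz$. Differentiating \eqref{ric} in time gives
$Lz_t=u_t+\frac i2\bar u_tz^2$. On the other hand, by \eqref{ric} and
then \eqref{lax},
\begin{align*}
LQ&=b_x+a_xz+\tfrac i2c_xz^2+(a+icz)\big(u-z+\tfrac i2\bar uz^2\big)
+(1-i\bar uz)Q\\
&=(b_x+b+au)+\big(a_x-i(\bar ub-uc)\big)z+\tfrac i2(c_x-c-a\bar u)z^2\\
&=u_t+\tfrac i2\bar u_tz^2 .
\end{align*}
So $\phi:=z_t-Q\in H^1$ satisfies $L\phi=0$, that is,
$\phi=iR(\bar uz\phi)$. By \eqref{contract} it vanishes, as claimed.

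Using \eqref{lax} and \eqref{ric} once more, we find
\begin{align*}
(\bar uz)_t&=(c_x-c-a\bar u)z+\bar u\big(b+az+\tfrac i2cz^2\big)\\
&=c_xz+c(z_x-u)+\bar ub=\big(cz+i|u|^2\big)_x .
\end{align*}
Since $c,z,u\in H^1$, the last expression has integral zero.
\end{proof}

\section{Proof of Proposition \ref{global}}\label{global-sec}

The threshold $2\pi$ enters only through the next lemma, which is proved
in Section \ref{coercive-sec}.

\begin{lemma}\label{coercive}
Let $\|f\|_2^2<2\pi$. There are $0<\delta<2^{-10}$ and $C_0\geq1$,
depending only on $\|f\|_2$, such that
$$C_0^{-1}K(f)^2\leq E(f)\leq C_0K(f)^2\qquad\text{if }K(f)\leq\delta .$$
\end{lemma}

Let $u$ be as in the Proposition. As mass is conserved, the same $\delta$
and $C_0$ serve for every $u(t)$. We claim that
\begin{equation}\label{K-bound}
K(u(t))\leq C\,K(u_0)\qquad\text{for }t\in J,\quad C:=4C_0/\delta .
\end{equation}
If $C_0K(u_0)\geq\delta$ this is trivial, because
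$K(u(t))\leq\|u_0\|_2<4$. Suppose that $C_0K(u_0)<\delta$. On any time
interval containing $0$ on which $K(u(t))\leq\delta$, Lemmas
\ref{conservation} and \ref{coercive} give
$$K(u(t))^2\leq C_0E(u(t))=C_0E(u_0)\leq C_0^2K(u_0)^2<\delta^2 .$$
Thus the continuous function $K(u(t))$ never reaches $\delta$, and
\eqref{K-bound} follows.

For $N>0$ the function $N^{-1/2}u(t/N^2,x/N)$ is an $H^2$ solution with
the same mass, and $K(N^{-1/2}f(\cdot/N))=K_N(f)$. Applying
\eqref{K-bound} to this solution, we get
$$K_N(u(t))\leq C\,K_N(u_0)\qquad\text{for all }N>0,\ t\in J .$$
For $0<\sigma<1$, Tonelli's theorem and the substitution $N=|\xi|r$ give
$$\int_0^\infty N^{2\sigma-1}K_N(f)^2\,dN
=\|f\|_{\dot H^\sigma}^2\int_0^\infty\frac{r^{2\sigma-1}}{1+r^2}\,dr,$$
and the last integral is finite and positive. For $\sigma=1$ we have
$NK_N(f)\to\|f\|_{\dot H^1}$ as $N\to\infty$. In both cases the
Proposition follows.
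\hfill$\square$

\section{Proof of Lemma \ref{coercive}}\label{coercive-sec}

Let $f\in\U$. We abbreviate $K:=K(f)$, $z:=z[f]$,
$\theta:=\|f\|_2^2/(2\pi)$, and set
$$g:=f-z,\qquad h:=g-\tfrac i4|z|^2z .$$
From \eqref{z-est} we have
\begin{equation}\label{sizes}
\|z\|_2^2=2\pi\theta+O(K),\qquad \|h\|_2\lesssim K,\qquad
\|gz^2\|_2\lesssim K^2 .
\end{equation}
The Riccati equation \eqref{ric} reads
\begin{equation}\label{zx}
z_x=g+\tfrac i2|z|^2z+\tfrac i2\bar gz^2 .
\end{equation}
When we multiply by $\bar z$ and take real parts, the middle term drops
out:
\begin{equation}\label{modulus}
\tfrac12(|z|^2)_x=\Re(\bar zg)+2\Re\big(\bar g\,\tfrac i4|z|^2z\big).
\end{equation}

We use \eqref{modulus} twice. First, its left-hand side has integral
zero, so
\begin{equation}\label{square}
\begin{split}
E(f)=\|g\|_2^2+\Re\int\bar zg\,dx
&=\|g\|_2^2-2\Re\int\bar g\,\tfrac i4|z|^2z\,dx\\
&=\|h\|_2^2-\tfrac1{16}\|z\|_6^6 .
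\end{split}
\end{equation}
This is \eqref{idea}. With \eqref{sizes} it gives the upper bound
$E(f)\lesssim K^2$.

Second, $\Re(\bar zg)=\Re(\bar zh)$, so \eqref{modulus} shows that the
$H^1$ function $|z|$ satisfies
$$\big|\partial_x|z|\big|\leq|h|+\tfrac12|gz^2|\qquad\text{a.e.}$$
(On the zero set of $z$ the left-hand side vanishes a.e.) Applying
\eqref{gn} to $|z|$ and using \eqref{sizes}, we obtain
\begin{equation}\label{six}
\tfrac14\|z\|_6^3\leq\big(\theta+O(K)\big)\big(\|h\|_2+O(K^2)\big)
=\theta\|h\|_2+O(K^2).
\end{equation}
Inserting this into \eqref{square} gives
\begin{equation}\label{lower}
E(f)\geq(1-\theta^2)\|h\|_2^2-O(K^3).
\end{equation}

It remains to bound $\|h\|_2$ from below. By \eqref{K}, \eqref{zx} and
\eqref{six},
$$K\leq K(g)+K(z)\leq\|g\|_2+\|z_x\|_2
\lesssim\|h\|_2+\|z\|_6^3+K^2\lesssim\|h\|_2+K^2 .$$
Hence $K\lesssim\|h\|_2$ once $K$ is below an absolute constant. Since
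$\theta<1$, the lower bound in the Lemma now follows from \eqref{lower},
with $\delta$ a sufficiently small multiple of $1-\theta^2$. This
completes the proof of Lemma \ref{coercive}, and with it that of Theorem
\ref{main}.
\hfill$\square$

\begin{remark}
With one more quoted inequality, $2\pi$ can be replaced by $4\pi$ in
Theorem \ref{main}. Guo and Wu \cite[Lemma 2.2]{gw} show that for
$w\in H^1$ with $\|w\|_2^2<4\pi$,
$$\|w_x\|_2^2\lesssim\big(1-\|w\|_2/\sqrt{4\pi}\big)^{-2}
\big(|\mathcal E(w)|+\mathcal P(w)^2\big),$$
where $\mathcal E(w):=\|w_x\|_2^2-\frac1{16}\|w\|_6^6$ and
$\mathcal P(w):=\Im\int\bar ww_x+\frac14\|w\|_4^4$. By Lemma
\ref{conservation}, the quantity $P(f):=\Im\int\bar f(f-z)=\Im\int\bar zg$
is conserved as well. Take $w:=e^{-i\psi}z$ with
$\psi(x):=\frac34\int_{-\infty}^x|z|^2$. Then \eqref{zx} gives
$w_x=e^{-i\psi}(h+\frac i2\bar gz^2)$, so by \eqref{sizes} and
\eqref{square},
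$$E(f)=\mathcal E(w)+O(K^3),\qquad P(f)=\mathcal P(w)+O(K^2).$$
The estimates above used $\theta<1$ only in the final step. They also give
$|E(f)|+P(f)^2\lesssim K^2$, $\|w\|_2=\|f\|_2+O(K)$, and
$K\lesssim\|w_x\|_2$ for small $K$. Thus Lemma \ref{coercive} holds for
$\|f\|_2^2<4\pi$ with $|E|+P^2$ in place of $E$, and Section
\ref{global-sec} applies unchanged. This recovers the main theorem of
\cite{gw} without the I-method.
\end{remark}

\begin{thebibliography}{99}

\bibitem{blp} H. Bahouri, T. M. Leslie and G. Perelman, \emph{$H^s$ bounds
for the derivative nonlinear Schr\"odinger equation}, arXiv:2107.12297.

\bibitem{bp} H. Bahouri and G. Perelman, \emph{Global well-posedness for
the derivative nonlinear Schr\"odinger equation}, Invent. Math.
\textbf{229} (2022), 639--688.

\bibitem{bk} T. Buckmaster and H. Koch, \emph{The Korteweg--de Vries
equation at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e Anal. Non
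Lin\'eaire \textbf{32} (2015), 1071--1098.

\bibitem{ckstt1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and
T. Tao, \emph{Global well-posedness for Schr\"odinger equations with
derivative}, SIAM J. Math. Anal. \textbf{33} (2001), 649--669.

\bibitem{ckstt2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and
T. Tao, \emph{A refined global well-posedness result for Schr\"odinger
equations with derivative}, SIAM J. Math. Anal. \textbf{34} (2002),
64--86.

\bibitem{gw} Z. Guo and Y. Wu, \emph{Global well-posedness for the
derivative nonlinear Schr\"odinger equation in $H^{1/2}(\R)$}, Discrete
Contin. Dyn. Syst. \textbf{37} (2017), 257--264.

\bibitem{hknv} B. Harrop-Griffiths, R. Killip, M. Ntekoume and
M. Vi\c{s}an, \emph{Global well-posedness for the derivative nonlinear
Schr\"odinger equation in $L^2(\R)$}, J. Eur. Math. Soc. \textbf{28}
(2026), 843--924.

\bibitem{hkv} B. Harrop-Griffiths, R. Killip and M. Vi\c{s}an,
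\emph{Large-data equicontinuity for the derivative NLS}, arXiv:2106.13333.

\bibitem{ho} N. Hayashi and T. Ozawa, \emph{On the derivative nonlinear
Schr\"odinger equation}, Phys. D \textbf{55} (1992), 14--36.

\bibitem{kn} D. J. Kaup and A. C. Newell, \emph{An exact solution for a
derivative nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{19}
(1978), 798--801.

\bibitem{knv} R. Killip, M. Ntekoume and M. Vi\c{s}an, \emph{On the
well-posedness problem for the derivative nonlinear Schr\"odinger
equation}, Anal. PDE \textbf{16} (2023), 1245--1270.

\bibitem{kvz} R. Killip, M. Vi\c{s}an and X. Zhang, \emph{Low regularity
conservation laws for integrable PDE}, Geom. Funct. Anal. \textbf{28}
(2018), 1062--1090.

\bibitem{ks} F. Klaus and R. Schippa, \emph{A priori estimates for the
derivative nonlinear Schr\"odinger equation}, Funkcial. Ekvac.
\textbf{65} (2022), 329--346.

\bibitem{kt} H. Koch and D. Tataru, \emph{Conserved energies for the cubic
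nonlinear Schr\"odinger equation in one dimension}, Duke Math. J.
\textbf{167} (2018), 3207--3313.

\bibitem{mwx} C. Miao, Y. Wu and G. Xu, \emph{Global well-posedness for
Schr\"odinger equation with derivative in $H^{1/2}(\R)$}, J. Differential
Equations \textbf{251} (2011), 2164--2195.

\bibitem{mgk} R. M. Miura, C. S. Gardner and M. D. Kruskal,
\emph{Korteweg--de Vries equation and generalizations. II. Existence of
conservation laws and constants of motion}, J. Math. Phys. \textbf{9}
(1968), 1204--1209.

\bibitem{ozawa} T. Ozawa, \emph{On the nonlinear Schr\"odinger equations
of derivative type}, Indiana Univ. Math. J. \textbf{45} (1996), 137--163.

\bibitem{tak-local} H. Takaoka, \emph{Well-posedness for the
one-dimensional nonlinear Schr\"odinger equation with the derivative
nonlinearity}, Adv. Differential Equations \textbf{4} (1999), 561--580.

\bibitem{tak-global} H. Takaoka, \emph{Global well-posedness for
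Schr\"odinger equations with derivative in a nonlinear term and data in
low-order Sobolev spaces}, Electron. J. Differential Equations
\textbf{2001}, no. 42, 1--23.

\bibitem{tx} X. Tang and G. Xu, \emph{Microscopic conservation laws for
the derivative nonlinear Schr\"odinger equation}, arXiv:2012.04805.

\bibitem{w} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and
sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983),
567--576.

\end{thebibliography}

\end{document}
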